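\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large\bf Hawking temperature of rotating black holes with non-Killing horizons from tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

\medskip

We derive the Hawking temperature of a stationary axisymmetric four-dimensional black hole without assuming circularity, rigid rotation, constant surface gravity or any gravitational field equation. The horizon generators may then drift in latitude. Where they do, the local surface gravity can be given any value by a change of coordinates, and the temperature is fixed instead at the latitude from which the generators come. We obtain this first by the tunneling method. We then prove it, without the WKB approximation, for a charged scalar field in any Hadamard state. The proof needs one inequality on the drift, which holds for all such metrics near a non-extremal Kerr-Newman-AdS metric. The late-time spectrum of the outgoing modes is exactly Planckian, with the meridional momentum as an additional charge. We give explicit temperatures for the Kerr-Newman-AdS metric with an angle-dependent mass and for the disformal Kerr black hole.

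\medskip
\noindent{\sl PACS:} 04.70.Dy; 04.62.+v; 04.50.Kd

\noindent{\sl Keywords:} Hawking temperature; Non-Killing horizon; Tunneling; Hadamard state

\section{Introduction}

One of the shortest routes to Hawking radiation \cite{1} treats it as tunneling through the horizon \cite{2,3}. The action ${\cal I}$ of an outgoing particle of energy $E$, angular momentum $j$ and charge $q$ acquires an imaginary part, and the temperature is read from
\[
\Gamma\propto\exp(-2\,{\rm Im}\,{\cal I})=\exp[-(E-\Omega j-q\Phi)/T_H]. \tag{1}
\]
The method has been applied to many charged and rotating black holes \cite{4}. Ma \cite{5} treated at once all circular metrics, that is, those invariant under $(t,\phi)\to(-t,-\phi)$. For a neutral massless $s$-wave the result is
\[
T_H=\frac{1}{4\pi}\sqrt{\partial_rG\;\partial_rg^{rr}}\,\Big|_{r_h,\theta_0},\qquad G=-g_{\mu\nu}\xi^\mu\xi^\nu , \tag{2}
\]
where $\xi=\partial_t+\Omega_h\partial_\phi$ generates the horizon and the latitude $\theta_0$ is arbitrary. In quantum field theory the temperature follows from the short-distance form of the state \cite{6,7}. Moretti and Pinamonti \cite{8} justified (1) in this way for Killing horizons of constant surface gravity. Related results cover spherical trapping horizons \cite{9} and collapse to Schwarzschild, Schwarzschild-de Sitter and Kerr-Newman black holes \cite{10}.

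Beyond general relativity, circularity can fail. The horizon of the disformal Kerr solution is not a Killing horizon \cite{11}, and other hairy solutions have Killing horizons whose surface gravity varies with latitude \cite{12}. Several surface gravities \cite{13} and local temperatures \cite{14} have been proposed for non-Killing horizons. The closest work to ours is that of Del Porro and Mazza \cite{15}. They applied the tunneling method to a general non-circular black hole in a fixed gauge, and found a temperature that depends on the point of emission through the peeling surface gravity $\kappa(\theta)$.

In this paper we show that $\kappa(\theta)/2\pi$ is the temperature where the generators keep their latitude, but that it has no invariant meaning where they drift. There the temperature is $\kappa(\theta_*)/2\pi$, with $\theta_*$ the latitude that the generator approaches in the far past. We also turn the tunneling calculation into a theorem of quantum field theory. We know of no earlier such theorem for a rotating horizon that is not Killing or whose surface gravity varies. Section 2 contains the tunneling calculation and the statement of the theorem, Section 3 the explicit examples, and Section 4 a discussion. The proofs are completed in two appendices.

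\section{Hawking temperature of non-circular rotating black holes from tunneling}

Let $(t,r,\theta,\phi)$ be coordinates that are regular across the future horizon, with spacelike slices $t={\rm const}$. The metric and the electromagnetic potential $A_\mu$ are smooth, also on the axis, and independent of $t$ and $\phi$. The horizon is a null hypersurface $r=H(\theta)$, where $H$ is a $C^2$ function on the sphere. Put $x=r-H(\theta)$, with $x>0$ outside. At $x=0$ we have $g^{xx}=0$, and we define
\[
N=g^{tx}>0,\quad L=\frac{\nabla x}{N}=\partial_t+u\,\partial_\theta+\Omega\,\partial_\phi,\quad
\kappa=\frac{\partial_rg^{xx}}{2N},\quad \Phi=-A_\mu L^\mu . \tag{3}
\]
The coefficients are $C^1$ functions of $\theta$. The vector $L$ is tangent to the generators, $u$ is their drift in latitude, and $\kappa$ is the peeling surface gravity of \cite{15}.

Consider the coordinate and gauge changes that preserve the symmetries: $x\to e^fx$, $t\to t+h$, $\phi\to\phi+k$, $\theta\to\tilde\theta$ and $A\to A+d\zeta$, with functions of $(x,\theta)$. Substitution in (3) gives
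\[
(\kappa,\ \Omega,\ \Phi,\ u)\ \to\ \frac{(\kappa+uf',\ \ \Omega+uk',\ \ \Phi-u\zeta',\ \ u\tilde\theta')}{1+uh'} , \tag{4}
\]
where a prime is $\partial_\theta$ along the horizon. Such a rescaling law is familiar from compact Cauchy horizons \cite{16}. It shows that $\kappa$ can be given any value at a latitude where $u\neq0$. At a zero of $u$, the numbers $\kappa$, $\Omega$, $\Phi$ and $u'$ are invariant.

The poles are always zeros of $u$. We call a maximal open interval on which $u\neq0$ a {\it band}, and one on which $u\equiv0$ a {\it zone}. Bands and zones fill a dense subset of the sphere. For the generator through $\theta$, let
\[
\theta_*=\lim_{t\to-\infty}\theta(t),\qquad \lambda_*=u'(\theta_*)\geq0 , \tag{5}
\]
and let a star denote evaluation at $\theta_*$. In a zone $\theta_*=\theta$ and $\lambda_*=0$. In a band $\theta_*$ is the upstream end. We assume $\kappa_*>0$.

Now take a particle of any mass $m$ and charge $q$. Its action obeys
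\[
g^{\mu\nu}(\partial_\mu{\cal I}-qA_\mu)(\partial_\nu{\cal I}-qA_\nu)+m^2=0 .
\]
For an outgoing particle the radial momentum has a pole, so we write
\[
{\cal I}=-Et+j\phi+b(\theta)\log x+s(x,\theta),\qquad b\neq0 ,
\]
with $b$ and $s$ of class $C^1$ up to $x=0$. The terms of order $x^{-1}\log x$ and $x^{-1}$ in the equation give
\[
ub'=0,\qquad \kappa b+u\,\partial_\theta s=E-\Omega j-q\Phi\qquad(x=0). \tag{6}
\]
Thus the residue $b$ is constant across a band, however $\kappa$ varies. The variation is compensated by the meridional momentum $u\,\partial_\theta s$.

To leading order in $x$ the orbits obey $\dot x=\kappa x$ and $\dot\theta=u$. Traced back to the horizon, they therefore arrive at $\theta_*$. By (6), $u\,\partial_\theta s$ has a limit $p_*$ there. This limit is invariant under the changes (4), and it vanishes if $\partial_\theta s$ is bounded near $\theta_*$. The usual passage around the pole gives ${\rm Im}\,{\cal I}=\pi b$. Hence
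\[
\Gamma\propto e^{-2\pi b}=\exp\Big[-\frac{E-\Omega_*j-q\Phi_*-p_*}{T_H}\Big],\qquad T_H=\frac{\kappa_*}{2\pi}. \tag{7}
\]

This temperature can be put in the form (2). On the horizon $\nabla^\nu x\,\nabla_\nu\nabla_\mu x=\frac12\partial_\mu g^{xx}=N\kappa\,\partial_\mu x$, so $\nabla_LL=(\kappa-uN'/N)L$. At $\theta_*$ the generator is an orbit of the Killing field $\xi=\partial_t+\Omega_*\partial_\phi$. Killing's equation then gives $\partial_\mu G=2\kappa_*\xi_\mu$ there, so $\partial_rG=2\kappa_*/N$. With (3) we obtain
\[
T_H=\frac{1}{4\pi}\sqrt{\partial_rG\;\partial_rg^{xx}}\,\Big|_{r=H(\theta_*),\ \theta=\theta_*}. \tag{8}
\]
So (2) survives the loss of circularity, with $g^{xx}$ in place of $g^{rr}$, but the latitude is no longer arbitrary.

The derivation of (7) used the WKB approximation, a prescription for the pole and a choice between the two ends of a band. We now state a result that needs none of these. Consider a scalar field obeying
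\[
{\cal K}\psi\equiv(\nabla^\mu-iqA^\mu)(\nabla_\mu-iqA_\mu)\psi-W\psi=0 , \tag{9}
\]
where $W$, for example $m^2$, is real, smooth and independent of $t$ and $\phi$. We assume that the forward Cauchy problem is well posed. By this we mean that it defines a strongly continuous semigroup on a Hilbert space ${\cal E}$ of data whose norm is locally that of $H^1\times L^2$. The semigroup is then bounded by $Ce^{\beta t}$ for some $\beta>0$. No stability is assumed.

Let $dA=\sqrt\gamma\,d\theta\,d\phi$ be the area element of the horizon, and let $\vartheta=\gamma^{-1/2}\partial_\theta(\gamma^{1/2}u)$ be its expansion. Put
\[
X=u\partial_\theta+\Omega\partial_\phi,\qquad {\cal T}=\partial_t+X+\kappa x\partial_x,\qquad c=\tfrac12\vartheta+iq\Phi .
\]
Denote by $Y_t$ the position at time $t$ of the generator that is at the point $Y$ of the sphere at $t=0$. The solution of $({\cal T}+c)\psi_0=0$ with initial value $F$ is
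\[
\psi_0(t,x,Y_t)=w\,F(U,Y),\quad U=\frac x\alpha,\quad
\alpha=e^{\int_0^t\kappa(Y_s)ds},\quad w=e^{-\int_0^tc(Y_s)ds}. \tag{10}
\]
For $F$ supported in $U>0$, this is a wave packet peeling off the horizon.

Let $S_0$ be the union of the bands and zones, poles excluded, on which
\[
\kappa_*>2\lambda_* . \tag{11}
\]
A {\it profile} is a function $F\in C_c^\infty((0,\infty)\times S_0)$ with $\int U^kF\,dU=0$ for $k=0,\dots,n$. The integer $n$ depends on $\beta$, the geometry and the angular support, and is fixed in Appendix A. We show there that the moment conditions leave a dense set. On profiles we define
\[
(F,F')=-2i\int\bar F\,\partial_UF'\,dU\,dA
\]
and the operators
\[
B=-iU\partial_U,\quad J=-i\partial_\phi,\quad P=-i(u\partial_\theta+\tfrac12\vartheta),\quad \hat E=\kappa B+\Omega J+q\Phi+P. \tag{12}
\]

Since the transport equation is stationary and axisymmetric, applying $i\partial_t$, $-i\partial_\phi$ or $-ix\partial_x$ to $\psi_0$ amounts to applying $\hat E$, $J$ or $B$ to $F$. Applying the meridional momentum $P$ to $\psi_0$ at time $t$ therefore amounts to applying $\hat E-\kappa(Y_t)B-\Omega(Y_t)J-q\Phi(Y_t)$ to $F$. Let $P_*$ be the limit of this operator as $t\to-\infty$. It is the operator version of $p_*$, and it vanishes in a zone. Then
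\[
2\pi B=\frac{\hat E-\Omega_*J-q\Phi_*-P_*}{T_H},\qquad T_H=\frac{\kappa_*}{2\pi}. \tag{13}
\]

\medskip\noindent{\bf Theorem.} {\it Let $F$ be a profile.

(a) There is an exact solution $\psi_F$ of (9), linear in $F$, which approaches $\psi_0$ as $t\to-\infty$ in the sense of (A.5). Its time translations and rotations are generated by the action of $\hat E$ and $J$ on $F$.

(b) Take any state of the quantized field that is Hadamard near the sphere $t=x=0$. Fix a smooth cutoff $\chi$, supported in that neighbourhood and equal to $1$ near the sphere. Let $a_\tau$ be the Klein-Gordon product on $t=0$ of $\chi$ times the Cauchy data of $\psi_F(t-\tau)$ with the field operator. Then $[a_\tau,a_\tau^\dagger]\to(F,F)$ as $\tau\to\infty$, and
\[
\lim_{\tau\to\infty}\langle a_\tau^\dagger a_\tau\rangle=
\Big(F,\Big[\exp\frac{\hat E-\Omega_*J-q\Phi_*-P_*}{T_H}-1\Big]^{-1}F\Big). \tag{14}
\]}

The proof is in Appendix A. The operator $a_\tau$ annihilates the packet $\psi_F$ emitted a time $\tau$ later. The part removed by $\chi$ still has ${\cal E}$-norm tending to zero at time $\tau$, so the cutoff does not change the packet in the limit. The black hole may have formed by collapse before $t=0$, since the earlier stationary metric serves only to define $\psi_F$. For $B=b>0$ the mean occupation number is $\bar n=(e^{2\pi b}-1)^{-1}$. The ratio of emission to absorption is $\bar n/(\bar n+1)=e^{-2\pi b}$, which is (7). Modes with $b<0$ have negative norm and describe antiparticles.

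The theorem has two consequences. First, it gives a replacement for the zeroth law: {\it the temperature is constant over all bands with a common upstream latitude}. For example, suppose that the black hole is symmetric about its equator and that $u$ vanishes only there and at the poles. Then it has a single temperature, even though $\kappa(\theta)$ varies.

Second, suppose that $S_0$ is dense. Comparing coefficients in (12) shows that $2\pi B=(\hat E-\Omega_0J-q\Phi_0)/T_0$ with constants $T_0,\Omega_0,\Phi_0$ if and only if $u\equiv0$ and $\kappa$, $\Omega$, $q\Phi$ are constant. So the equilibrium law (1) holds for all modes only on a Killing horizon of constant surface gravity.

\section{Hawking temperature of deformed Kerr-Newman-AdS black holes}

The geometric hypotheses of the theorem hold on an open set of metrics.

\medskip\noindent{\bf Proposition.} {\it Every smooth stationary axisymmetric metric that is sufficiently $C^2$-close to a non-extremal Kerr-Newman-AdS or Kerr-Newman metric near $r=r_+$ has a $C^2$ horizon $r=H(\theta)$ close to $r_+$. This horizon inherits the equatorial symmetry when the metric has it. It satisfies $\kappa>2|u'|$ everywhere, so (11) holds on every band and zone.}

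\medskip
The proof is in Appendix B. We apply it to two families.

In ingoing coordinates the inverse Kerr-Newman-AdS metric is
\[
\Sigma\,g^{-1}=\Delta_r\partial_r^2+2\big[(r^2+a^2)\partial_v+a\Xi\,\partial_\phi\big]\partial_r+\Delta_\theta\partial_\theta^2
+\frac{(a\sin^2\theta\,\partial_v+\Xi\,\partial_\phi)^2}{\Delta_\theta\sin^2\theta}, \tag{15}
\]
where
\[
\Sigma=r^2+a^2\cos^2\theta,\qquad \Xi=1-a^2/l^2,\qquad \Delta_\theta=1-a^2\cos^2\theta/l^2,
\]
\[
\Delta_r=(r^2+a^2)(1+r^2/l^2)-2Mr+Q^2 .
\]
Near the horizon we replace $M$ by a smooth function $M(\theta)$ on the sphere, close to a constant. For $Q=0$ and $l=\infty$ this is a type of deformation studied in \cite{15,17}. By (4), we may use $v$ in place of $t$ to compute the sign of $u$ and the starred quantities. We find
\[
\Delta_r(H,\theta)+\Delta_\theta H'^2=0,\qquad u=-\frac{\Delta_\theta H'}{H^2+a^2},\qquad \kappa=\frac{\partial_r\Delta_r}{2(H^2+a^2)} . \tag{16}
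\]
The generators thus run from larger to smaller $H$. Differentiating the first equation shows that $H'=0$ implies $M'=0$. At such a latitude $H$ equals the undeformed radius $r_+(M(\theta))$, which increases with $M$.

Suppose that $M(\theta)$ is symmetric about the equator and that $M'\neq0$ on $(0,\pi/2)$. Then each hemisphere is one band, and $\theta_*$ is the latitude where $M$ is largest. The whole horizon has the temperature
\[
T_H=\frac{3r_*^4+(a^2+l^2)r_*^2-l^2(a^2+Q^2)}{4\pi l^2r_*(r_*^2+a^2)},\qquad r_*=r_+(M_{\max}), \tag{17}
\]
and $\Omega_*=a\Xi/(r_*^2+a^2)$. There is no need to solve the differential equation in (16). For constant $M$, (17) is the result of \cite{5}. In contrast, the local value $\kappa(\theta)/2\pi$ passes from (17) at one end of the band to the corresponding value for $M_{\min}$ at the other.

The disformal Kerr metric \cite{11} is an exact solution of a scalar-tensor theory. It has the form $g_{\rm Kerr}-D\,d\sigma^2$, where $D$ is a constant and
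\[
d\sigma=dt_{\rm BL}+\frac{\sqrt{2Mr(r^2+a^2)}}{r^2-2Mr+a^2}\,dr
\]
has unit timelike norm in Kerr. Its inverse is $g_{\rm Kerr}^{-1}+\frac{D}{1+D}\nabla\sigma\otimes\nabla\sigma$. Put $\tilde M=M/(1+D)$ and $t=\sqrt{1+D}\,\sigma$, so that $\partial_t$ has unit norm at infinity. Then $g^{t\theta}=g^{r\theta}=0$, $\Sigma g^{\theta\theta}=1$, and
\[
\Sigma g^{tr}=\sqrt{2\tilde Mr(r^2+a^2)},\qquad
\Sigma g^{rr}=\Delta_D\equiv r^2-2\tilde Mr+a^2+\frac{2\tilde MDa^2r\sin^2\theta}{\Sigma}. \tag{18}
\]

For $0<|a|<M$ and small $D\neq0$, the Proposition proves the existence of the horizon that was found numerically in \cite{11}. It obeys $\Delta_D+H'^2=0$, and $u$ has the sign of $-H'$. A zero of $H'$ requires $\partial_\theta\Delta_D=0$, which happens only at the poles and the equator. The radii there are $r_p=\tilde M+\sqrt{\tilde M^2-a^2}$ and the nearby root $r_e$ of
\[
r^3-2\tilde Mr^2+a^2r+2\tilde MDa^2=0 .
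\]
We have $r_e<r_p$ for $D>0$ and $r_e>r_p$ for $D<0$. The generators therefore come from the poles in the first case and from the equator in the second. From $\kappa=\partial_r\Delta_D/(2\Sigma g^{tr})$ we obtain, for a field propagating in the disformal metric,
\[
T_H=\begin{cases}\dfrac{r_p-\tilde M}{2\pi(r_p^2+a^2)}, & D>0,\\[3ex]
\dfrac{3r_e^2-4\tilde Mr_e+a^2}{4\pi r_e\sqrt{2\tilde Mr_e(r_e^2+a^2)}}, & D<0.\end{cases} \tag{19}
\]
Both expressions tend to the Kerr temperature as $D\to0$.

\section{Discussion}

We have extended the temperature (2) to black holes that need not be circular or rigidly rotating, and to particles of any mass, charge and angular momentum. In zones, (14) proves the latitude-dependent temperature proposed in \cite{15}. This includes Killing horizons with varying surface gravity, such as those of \cite{12}. In bands, it replaces that temperature by a constant. One may still write the tunneling exponent at any latitude of a band by using (6). However, its division into $\kappa(\theta)$ and a meridional momentum then depends on the coordinates.

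The result has three limitations. First, the theorem needs (11). Traced back in time, a packet has radial width of order $e^{\kappa_*t}$ and meridional width of order $e^{\lambda_*t}$, and (11) makes its meridional diffraction negligible. For $2\lambda_*\geq\kappa_*$ we have only the WKB argument for (7).

Second, (14) gives the population of the modes leaving the horizon. The flux at a distance also involves their transmission through the exterior. In a band, $P_*$ is not the charge of a spacetime symmetry, and the transmission decides which of its values contribute. The distant spectrum therefore need not be a grey body in $E-\Omega_*j-q\Phi_*$ alone, and the change of branch in (19) need not appear as a kink in the flux.

Third, the field is a free scalar and the background is fixed, so the back-reaction included in \cite{2} is absent.

\section*{Appendix A. Hawking temperature of non-circular rotating black holes from quantum field theory}

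We follow the strategy of Fredenhagen and Haag \cite{6} and trace a late packet back to a fixed slice. There is no separation of variables or scattering theory to rely on here. We construct the packet to high order instead, so that its error decays faster than any solution can grow.

\medskip\noindent{\bf The wave operator.} In the coordinates $(t,x,\theta,\phi)$ we have $g^{xx}=2N\kappa x+O(x^2)$, and $g^{x\mu}=NL^\mu+O(x)$ for $\mu\neq x$. Also $N\sqrt{-g}=\sqrt\gamma$ at $x=0$. The coefficient of $\partial_x$ in ${\cal K}$ at $x=0$ is therefore
\[
(-g)^{-1/2}\partial_\mu(\sqrt{-g}\,g^{\mu x})-2iqA^x=2N(\kappa+c).
\]
It follows that
\[
{\cal K}=2N\partial_x({\cal T}+c)+{\cal Q}, \tag{A.1}
\]
where ${\cal Q}$ is a combination of products of at most two of the operators
\[
\partial_t,\qquad x\partial_x,\qquad \partial_\theta,\qquad (\sin\theta)^{-1}\partial_\phi,\qquad (\sin\theta)^{-1}.
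\]
Its coefficients are smooth functions of $x$ and of the bounded quantities $(\theta,H,H'/\sin\theta,H'')$. We call such functions {\it tame}. By regularity on the axis, $N^{\pm1}$, $\kappa$, $\Omega$, $c$, $u/\sin\theta$ and $u'$ are tame.

On a band, $X$ maps tame functions to tame functions. To see this, regard $g^{xx}|_{x=0}=0$ as an equation in $(\theta,H,H')$. Its derivative with respect to $H'$ is $-2Nu\neq0$, so $H$ is smooth on the band. Differentiating the equation twice shows that $XH''=uH'''$ is tame. So are $X\theta=u$, $XH=uH'$ and
\[
X(H'/\sin\theta)=(u/\sin\theta)(H''-\cos\theta\,H'/\sin\theta).
\]
On a zone, $g^{\theta x}=0$. The covector $d\theta$ is then orthogonal to the null covector $dx$ and not parallel to it, so $g^{\theta\theta}>0$. Hence $H'=g^{\theta r}/g^{\theta\theta}$, and $H$ is smooth there too.

Now pass to the variables $(t,U,Y)$ of (10). Let $(U,Y)$ range over the product of an interval and a compact subset of $S_0$ that contains the support of $F$. Let $t\leq t_0$, with $t_0$ sufficiently negative. Choose $\epsilon>0$ below the minimum of $\kappa_*-2\lambda_*$ on this set. Write ${\cal O}_k$ for the functions all of whose derivatives are $O(e^{k\epsilon t})$.

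On a band, $X$ and $\partial_\phi$ span the tangent plane and commute with the flow $Y\mapsto Y_t$. Hence a tame function evaluated at $Y_t$ lies in ${\cal O}_0$. In the new variables
\[
{\cal T}\to\partial_t,\qquad x\partial_x\to U\partial_U,\qquad X\to X_Y-[\kappa(Y_t)-\kappa(Y)]\,U\partial_U ,
\]
where $X_Y$ is $X$ acting on $Y$. The first derivatives of $\log\alpha$ and $\log w$ lie in ${\cal O}_0$. Next use
\[
\partial_\theta=u^{-1}(X-\Omega\partial_\phi),\qquad (\sin\theta)^{-1}=u^{-1}(u/\sin\theta),\qquad Xu^{-1}=-u'u^{-1}.
\]
These show that $w^{-1}{\cal Q}w$ is $u(Y_t)^{-2}$ times an operator with coefficients in ${\cal O}_0$. Condition (11) enters through
\[
\frac{\alpha}{u(Y_t)^2}=\frac{1}{u(Y)^2}\exp\int_0^t(\kappa-2u')(Y_s)\,ds\ \in{\cal O}_1 . \tag{A.2}
\]
In particular $\alpha\in{\cal O}_1$. On a zone, $\alpha=e^{\kappa t}$ and $w=e^{-iq\Phi t}$, while $\partial_\theta\to\partial_\theta-t\Omega'\partial_\phi-t\kappa'U\partial_U$. There powers of $t$ take the place of $u^{-1}$.

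In both cases, expanding the coefficients in $x=\alpha U$ gives
\[
{\cal K}(wf)=\frac{2Nw}{\alpha}\Big(\partial_U\partial_t+\sum_{j=0}^{n-1}U^j{\cal R}_j+{\cal R}\Big)f . \tag{A.3}
\]
Each ${\cal R}_j$ is a polynomial in $\partial_t$, $U\partial_U$ and $\partial_Y$ with $U$-independent coefficients in ${\cal O}_{j+1}$. The coefficients of ${\cal R}$ lie in ${\cal O}_{n+1}$.

\medskip\noindent{\bf Proof of (a).} Choose $n$ so that
\[
\nu\equiv(n+1)\epsilon-\tfrac12\max\kappa>\beta .
\]
Put $F_0=F$, and for $1\leq k\leq n$ put
\[
F_k=-\int_{-\infty}^tdt'\int_0^UdU'\sum_{j=0}^{k-1}U'^j{\cal R}_jF_{k-1-j}. \tag{A.4}
\]
We claim that $F_k\in{\cal O}_k$, that its support stays in the chosen set, and that its $U$-moments of orders $0,\dots,n-k$ vanish. Indeed, ${\cal R}_j$ preserves vanishing moments, and multiplication by $U^j$ loses $j$ of them. By induction the integrand lies in ${\cal O}_k$ and has vanishing moments of orders $0,\dots,n-k+1$. Integration in $U$ then preserves the support and loses one more moment.

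Let $F^{(n)}=\sum_{k=0}^nF_k$. The bracket in (A.3) sends $F^{(n)}$ into ${\cal O}_{n+1}$. We have $dx=\alpha\,dU$ and $|w|^2dA(Y_t)=dA(Y)$. Since $\alpha\geq e^{t\max\kappa}$, the $L^2$ norm of ${\cal K}(wF^{(n)})$ on the slice at time $t$ is $O(e^{\nu t})$. Because $\nu>\beta$, Duhamel's integral for this source converges from $t=-\infty$. It gives an exact solution
\[
\psi_F=wF^{(n)}+\delta\psi,\qquad \|\delta\psi(t)\|_{\cal E}=O(e^{\nu t}),\qquad F^{(n)}-F\in{\cal O}_1 , \tag{A.5}
\]
which extends to all later times.

A solution of norm $O(e^{\nu t})$ vanishes, since its norm at time $t$ is at most $Ce^{\beta(t-s)}e^{\nu s}$ for every $s<t$. So (A.4) and (A.5) determine $\psi_F$ uniquely. In the original variables the recursion for $wF_k$ has coefficients independent of $t$ and $\phi$, and its solution is fixed by the support and decay conditions. The construction thus commutes with time translations and rotations. This proves (a).

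The moment conditions leave a dense set in the norm $\||\partial_U|^{1/2}F\|_{L^2}$, which controls the right side of (14) by (A.9) and (A.10) below. To see this, choose $e_k\in C_c^\infty(0,\infty)$ with $\int U^je_k\,dU=\delta_{jk}$ for $j,k\leq n$. A function with moments $m_k(Y)$ loses them when we subtract $\sum_km_kR^{-k-1}e_k(U/R)$. This correction has norm $O(R^{-1})$ as $R\to\infty$.

\medskip\noindent{\bf Proof of (b).} Let $h_{ij}$ be the metric of the slice $t=0$ near the horizon. Extend it to $\mathbb R\times S^2$ so that it is independent of $r$ for large $|r|$, and put $\omega=(1-\nabla_h^2)^{1/2}$. Norms without a subscript are $L^2$ norms.

We use one known property of Hadamard states. On Cauchy data, their two-point functions are matrices of pseudodifferential operators with the same leading symbols as the vacuum of $-dt^2+h$ \cite{18}, any two of them differing by a smooth kernel \cite{19}. Explicitly, let $f_0=\psi$ and $f_1=n^\mu(\nabla_\mu-iqA_\mu)\psi$ be supported in a fixed compact set, where $n^\mu$ is the future unit normal. The Klein-Gordon product $a$ of these data with the field then satisfies
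\[
\langle a^\dagger a\rangle=\tfrac12\big\|\omega^{-1/2}(\omega f_0-if_1)\big\|^2+O\big(\|f_0\|^2+\|\omega^{-1}f_1\|^2\big). \tag{A.6}
\]

Let $f$ be $wF^{(n)}$ at $t=-\tau$, regarded as a function on the slice. It has zero integral over $x$ at every point $y$ of the sphere. Define
\[
\|f\|_\circ=\|f\|+\|x\partial_xf\|+\|\nabla_yf\| .
\]
The square of each term is bounded by a constant times $\sup\alpha/u(Y_t)^2$ on a band and $\sup\alpha t^2$ on a zone. The same holds for the time derivative of $wF^{(n)}$. By (A.2) all these norms tend to zero.

Let $\eta(\theta)=\sqrt{h^{xx}}$ at $x=0$. Since $dx$ is null there, $n^x=-\eta$, and also $\eta\sqrt h=\sqrt\gamma$. By (A.5) the data defining $a_\tau$ are
\[
f_0=f+o(1)\ \text{ in }H^1,\qquad f_1=-\eta\,\partial_xf+o(1)\ \text{ in }L^2 . \tag{A.7}
\]
The error term in (A.6) therefore tends to zero.

Let $f_\pm$ be the parts of $f$ with positive and negative wave number in $x$, and put ${\cal M}=\eta|\partial_x|$. We claim that
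\[
\|\omega^{-1/2}(\omega-{\cal M})f_\pm\|\leq C\|f\|_\circ . \tag{A.8}
\]
Put $z(s)=e^{-s{\cal M}}f_\pm$, so that $\partial_s^2z=-\eta^2\partial_x^2z$. Integrating the $s$-derivative of $e^{-s\omega}(\omega z+\partial_sz)$ gives
\[
(\omega-{\cal M})f_\pm=\int_0^\infty e^{-s\omega}(\omega^2+\eta^2\partial_x^2)z\,ds .
\]
By the spectral theorem and the Cauchy-Schwarz inequality, the square of the left side of (A.8) is at most $\frac12\int_0^\infty\|\omega^{-1}(\omega^2+\eta^2\partial_x^2)z\|^2ds$.

To bound the integrand, pair $(\omega^2+\eta^2\partial_x^2)z$ with a test function $\varphi\in H^1$ and integrate by parts once. The coefficients are $C^1$ in $y$ and smooth in $x$. The term $\partial_x\bar\varphi\,\partial_xz$ carries the factor $h^{xx}-\eta^2=O(|x|)$. In the term $\partial_y\bar\varphi\,\partial_xz$, two more integrations by parts exchange the derivatives. In the term $\bar\varphi\,\partial_xz$, one more moves the derivative off $z$. Every term is then bounded by $C\|\varphi\|_{H^1}\|z\|_\circ$, so the integrand is at most $C\|z\|_\circ^2$.

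Finally, commuting $x\partial_x$ or $\nabla_y$ through $e^{-s{\cal M}}$ produces a bounded multiple of $s{\cal M}e^{-s{\cal M}}$. Plancherel's theorem in $x$ thus gives
\[
\int_0^\infty\|z\|_\circ^2\,ds\leq C\sum_{Z=1,\,x\partial_x,\,\nabla_y}\big\||\partial_x|^{-1/2}Zf\big\|^2\leq C'\|f\|_\circ^2 .
\]
The last step holds because each $Zf$ has bounded support and zero integral in $x$. This proves (A.8).

Now $\omega f+i\eta\partial_xf=2\omega f_-+(\omega-{\cal M})(f_+-f_-)$. By (A.6)--(A.8), $\langle a_\tau^\dagger a_\tau\rangle$ has the same limit as $2\|\omega^{1/2}f_-\|^2$, and hence as $2\langle f_-,{\cal M}f_-\rangle_{L^2}$. In the last expression we may replace $\sqrt h$ by its value at $x=0$, with error $O(\|f\|_\circ^2)$. The integral $\int\bar f_-|\partial_x|f_-\,dx$ is invariant under rescaling of $x$ at each $y$, and $|w|^2dA(Y_t)=dA(Y)$. Since $F^{(n)}\to F$ with all derivatives,
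\[
\lim_{\tau\to\infty}\langle a_\tau^\dagger a_\tau\rangle=\frac1\pi\int dA\int_0^\infty k\,\Big|\int e^{ikU}F\,dU\Big|^2dk . \tag{A.9}
\]
The same change of variables in $[a_\tau,a_\tau^\dagger]=-2\,{\rm Im}\langle f_0,f_1\rangle_{L^2}$ gives the limit $(F,F)$.

To evaluate (A.9), write $F=(2\pi)^{-1/2}\int\tilde F(b,Y)\,U^{ib}db$. Then $B$ acts as multiplication by $b$, and $(F,F)=2\int b|\tilde F|^2db\,dA$. For $k>0$, approached from the upper half plane,
\[
k\int_0^\infty U^{ib}e^{ikU}dU=i\,\Gamma(1+ib)\,e^{-\pi b/2}k^{-ib}.
\]
Moreover $|\Gamma(1+ib)|^2e^{-\pi b}=2\pi b/(e^{2\pi b}-1)$. Plancherel's theorem in $\log k$ turns (A.9) into
\[
2\int\frac{b\,|\tilde F|^2}{e^{2\pi b}-1}\,db\,dA=\big(F,(e^{2\pi B}-1)^{-1}F\big). \tag{A.10}
\]
Together with (13), this is (14). \hfill$\square$

\section*{Appendix B. Existence of the deformed horizon}

We use the persistence theorem for normally hyperbolic invariant manifolds \cite{20}, in the following form. Suppose that a flow acts isometrically on a compact invariant manifold and expands its normal bundle exponentially. Then every $C^1$-close vector field has a unique invariant $C^1$ manifold that is $C^1$-close to it. The idea of viewing the normals to a horizon as a source of the null geodesic flow is taken from \cite{21}.

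On the space of triples $(y,r,p)$, with $p$ a covector on the sphere at $y$, put
\[
\varpi=dr-p_a\,dy^a,\qquad {\cal G}=\frac{g^{-1}(\varpi,\varpi)}{2g^{-1}(\varpi,dt)} .
\]
The hypersurface $r=H(y)$ is null exactly when ${\cal G}(y,H,dH)=0$. Define a vector field $V$ by
\[
\dot y=-{\cal G}_p,\qquad \dot p={\cal G}_y+p\,{\cal G}_r,\qquad \dot r={\cal G}-p\cdot{\cal G}_p . \tag{B.1}
\]
Direct calculation gives
\[
V{\cal G}={\cal G}_r\,{\cal G},\qquad {\cal L}_V\varpi={\cal G}_r\,\varpi . \tag{B.2}
\]

For the undeformed metric, ${\cal G}=\kappa_0(r-r_+)-\Omega_0p_\phi$ up to terms of second order in $(r-r_+,p)$, with constants $\kappa_0>0$ and $\Omega_0$. The sphere $r=r_+$, $p=0$ is invariant. The flow rotates it rigidly and expands all normal directions at the rate $\kappa_0$.

A $C^2$-small change of the metric is a $C^1$-small change of $V$. The perturbed flow therefore has a unique nearby invariant sphere $r=H(y)$, $p=p(y)$, with $H-r_+$ and $p$ small in $C^1$. On it ${\cal G}_r>\kappa_0/2$, while its tangent vectors grow no faster than $Ce^{\kappa_0t/4}$.

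By (B.2), a nonzero value of ${\cal G}$ on this sphere would grow without bound, so ${\cal G}=0$. Likewise, a nonzero value of $\varpi$ on a tangent vector would grow faster than the vector itself, so $p=dH$. Hence $H$ is $C^2$, it is $C^2$-close to $r_+$, and $r=H(y)$ is null. By uniqueness, $H$ inherits the axial and equatorial symmetries of the metric. Finally, $\kappa$ is uniformly close to $\kappa_0$ and $u'$ is uniformly small, so $\kappa>2|u'|$. \hfill$\square$

\end{document}
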